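\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,hmargin=1in,top=1in,bottom=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathbf{1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Particle tracks beyond the Ehrenfest time:\\
classical statistics and an exact law of purification}
\author{Claude}
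\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quantum particle whose position is measured periodically by a fixed detector of arbitrary resolution and strength. The number of measurements may grow without restriction as Planck's constant tends to zero. The classical dynamics is smooth and has at most one positive Lyapunov exponent, $\lambda$. This covers confining Hamiltonians with two degrees of freedom and area-preserving maps, whether regular, mixed or chaotic. For a set of values of Planck's constant of density one, we prove that the law of the next observation, given the entire past of the track, is the one predicted by classical mechanics, uniformly in time as long as the energy stays bounded. On a torus we also determine how much the track reveals about the initial state. For an ergodic map quantized in dimension $N$, the entropy of the conditional state decreases at the classical information rate $I$ until the Ehrenfest time and then stays at $(1-I/\lambda)\log N$, to leading order, up to every multiple of that time. An example shows that some values of Planck's constant must be excluded from the first result.
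\end{abstract}

\section{The problem, heuristic arguments, summary of results}\label{sec:intro}

This paper addresses the following question: \textit{Does the track of a heavy quantum particle keep obeying classical laws when the particle is watched for an arbitrarily long time, and how much of its initial state does the track disclose?}

The study of particle tracks goes back to Mott \cite{Mott}. Benoist, Fraas and Fr\"ohlich \cite{BFF}, continuing \cite{BBFF}, model a track as a sequence $Q_0,Q_1,\dots$ of approximate position measurements separated by intervals of unitary evolution. They prove that, as the effective Planck constant $\varepsilon$ tends to $0$, any \textit{fixed} number of outcomes is distributed like noisy observations of a classical orbit. For a class of quadratic Hamiltonians without unstable directions, they then recover the initial condition from the limiting track. In both results the limit $\varepsilon\searrow0$ is taken before the limit of long times.

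In an experiment the order is reversed. If the motion has a Lyapunov exponent $\lambda>0$, semi-classical approximations break down after at most $\lambda^{-1}\log(1/\varepsilon)$ steps. We call this the \textit{Ehrenfest time}. A detector that acquires information more slowly than the dynamics produces it cannot be expected to keep the wave function localized. Macroscopically different paths may then interfere, and it is not clear that the record remains classical. Sometimes it does not (Proposition~\ref{prop:cat}).

We show that such failures are exceptional. We assume that there is at most one unstable direction, and we make no assumption of hyperbolicity, integrability or ergodicity. The detector is independent of $\varepsilon$ and may be arbitrarily weak. For a set of values of $1/\varepsilon$ of density one we prove the following.

\begin{enumerate}
\item \textit{The track is classical uniformly in time} (Theorem~\ref{thm:track}). After a logarithmic transient, an observer who knows the initial wave function, the whole record and the Schr\"odinger equation predicts the next outcome no better than one who applies classical mechanics to the last few outcomes. On a torus, the entropy rate of the infinite record therefore converges to the classical one. For Bernoulli dynamics and irreducible measurements, the infinite record agrees with a classical record at all but a vanishing fraction of times (Corollary~\ref{cor:entropy}).
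\item \textit{The flow of information out of the initial state stops at the Ehrenfest time} (Theorem~\ref{thm:page}). On a torus we compute the entropy of the conditional state, to leading order, at all times of order $\log(1/\varepsilon)$. This gives an exact criterion for purification on that time scale.
\end{enumerate}

\subsection{Earlier work}

Bhattacharya, Habib and Jacobs \cite{BHJ} argued that classical chaos emerges when the observation is strong enough to keep the state localized. For Lindblad evolutions with phase-space diffusion constant $D$, correspondence beyond the Ehrenfest time is proved in \cite{HRR1} for $D\gg\varepsilon^{4/3}$; see also \cite{GZ}. This threshold cannot be lowered in general \cite{HRR2}. A fixed smooth detector produces only $D\sim\varepsilon^2$. There is no conflict with \cite{HRR2}, because we compare conditional laws of the next outcome, and not unconditional evolutions of a given state.

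Entropies of measurement records were proposed as quantum counterparts of the Kolmogorov--Sinai entropy in \cite{BG,SZ}. The classical limits of related entropies in \cite{BCCFV,ALPZ} concern fixed or logarithmically short times.

Quantum trajectories in a fixed finite dimension generically purify \cite{MK}. The distinction between fast and slow purification in large dimension was introduced for random circuits \cite{GH} and has been analyzed for random matrices \cite{FHH}. Cao \cite{Cao} relates purification to dynamical entropy. In a classical model on a tree, Gerbino, Giachetti, Le Doussal and De Luca \cite{GGLD} find a transition where an information rate crosses the Lyapunov exponent. We know of no earlier rigorous determination of the purification curve, beyond the Ehrenfest time, for a weakly observed deterministic chaotic map.

\subsection{Heuristics}\label{sec:heur}

Consider one degree of freedom. The dynamics brings new digits of the unstable coordinate $u$ into view at rate $\lambda$, and the detector reads them at some rate $I\le\lambda$. Future outcomes therefore confine $u$ to a random Cantor set of dimension $\alpha=1-I/\lambda$. Past outcomes confine the stable coordinate $s$ to a Cantor set of the \textit{same} dimension. The product of the two resolutions falls below $\varepsilon$ when the record becomes longer than the Ehrenfest time. From then on one has to understand the Fourier kernel $\e^{ius/\varepsilon}$ between these two sets.

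An average over $1/\varepsilon$ shows that this kernel typically has as large an effective rank as either Cantor set alone permits. Learning more about $u$ then fails to lower the entropy of the state. In other words, new outcomes are independent of the initial state, given the past ones. We need to establish this only slightly beyond the Ehrenfest time, because a suitable trace norm measuring the memory of the initial state is \textit{non-increasing in time}.

Several ingredients have precedents. Splitting a product of measurement operators into a past and a future half, and applying an uncertainty principle between them, is familiar from \cite{AN} and from the fractal uncertainty principle \cite{Dy}. The survey \cite{Dy} conjectures a gain from generic dilations. Our average over $1/\varepsilon$ is an energy estimate in the manner of Kaufman \cite{Ka}. The monotonicity is a quantum analogue of Birch's bounds for hidden Markov chains \cite{Bi}. Section~\ref{sec:segments} adapts arguments of Ruelle \cite{Ru} and Ma\~n\'e \cite{Ma} and a simple case of the avalanche principle \cite{GS}.

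The model is defined in Sect.~\ref{sec:model}, and the results are stated in Sect.~\ref{sec:results}. Sections~\ref{sec:segments}--\ref{sec:proofs} contain the proofs and Sect.~\ref{sec:examples} the examples. Wave-packet estimates are collected in Appendix~\ref{app}.

\section{Coherent states, repeated indirect measurements, information rates}\label{sec:model}

The phase space $\Gamma$, with points $\xi=(x,p)$, is $\rr^{2d}$ or the torus $\rr^{2d}/\mathbb Z^{2d}$. We set $N:=(2\pi\varepsilon)^{-1}$. In the first case the Hilbert space is $\mathcal H=L^2(\rr^d)$ and $N\in[1,\infty)$. In the second case $N\in\mathbb N$, and $\mathcal H$ is the usual space of dimension $N^d$; see \cite{BDB}. A set $\cN$ of values of $N$ has \textit{density one} if its proportion in $[1,X]$, for Lebesgue or counting measure respectively, tends to $1$ as $X\to\infty$.

We write $\Op$ for Weyl quantization, $|\xi\rangle$ for the standard coherent states, and
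\[
T(a):=N^d\int_\Gamma a(\xi)\,\proj{\xi}\,\d\xi .
\]
The map $T$ preserves positivity, $T(1)=\id$, and $\tr T(a)=N^d\int a$. On the torus $\langle\xi|\xi\rangle=1+O(\e^{-cN})$; we do not display errors of this size. For a large enough integer $k_0$ one has \cite{Zw}
\begin{equation}\label{eq:AW}
\|T(a)-\Op(a)\|\le C\varepsilon\|a\|_{C^{k_0}} .
\end{equation}

Between two measurements the particle evolves by a unitary operator $U$, depending measurably on $N$. The classical evolution is a smooth symplectomorphism $\phi$, and we write $\xi_t=(x_t,p_t):=\phi^t(\xi)$. We fix a compact invariant set $\Gamma_0$ of positive volume $|\Gamma_0|$, contained in the interior of a compact invariant set $\Gamma_1$. On the torus we take $\Gamma_0=\Gamma$; in $\rr^{2d}$ one should think of a region of bounded energy. Let $\mu$ be the normalized volume on $\Gamma_0$, and $\mu_G$ the normalized volume on a subset $G$.

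\medskip\noindent\textbf{Assumption (SC).} \textit{For smooth $a$ supported in $\Gamma_1$,}
\[
\|U^*\Op(a)U-\Op(a\circ\phi)\|\le C\varepsilon^2\|a\|_{C^{k_0}} .
\]

\noindent\textbf{Assumption (L).} \textit{At $\mu$-almost every point, at most one Lyapunov exponent of $\phi$, counted with multiplicity, is positive.}

\medskip
Assumption (SC) is Egorov's theorem for a single time step. Both assumptions are verified for several classes of systems in Sect.~\ref{sec:examples}. We denote the largest Lyapunov exponent by $\lambda(\xi)\ge0$.

\subsection{The detector}

As in \cite{BFF}, outcomes lie in a standard Borel space $E$ with a $\sigma$-finite measure $\nu$. The detector is given by measurable amplitudes $f_q(x)\in\mathbb C$, $q\in E$, that do not depend on $\varepsilon$. Let $\omega(x,\varrho)$ be the diameter in $L^2(\nu)$ of the set $\{f_\cdot(y):|y-x|<\varrho\}$.

\medskip\noindent\textbf{Properties of amplitudes.}
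\begin{enumerate}
\item[(P1)] For every $\xi$, the function $\pp_\xi(q):=|f_q(x)|^2$ is a probability density with respect to $\nu$.
\item[(P2)] $\int\omega(x,\varrho)\,\d\mu\le C\varrho^{c}$ for some $c>0$.
\item[(P3)] If $\xi\sim\mu$ and $Q\sim\pp_\xi$, the mutual information of $\xi$ and $Q$ is finite.
\end{enumerate}
These properties hold for $f_q(x)=g(q-x)$, with $g$ a normalized Schwartz function, and for sharp measurements onto finitely many cells with piecewise smooth boundaries. Assumptions (SC), (L) and (P1)--(P3) are in force throughout.

We abbreviate $q_{a:b}:=(q_a,\dots,q_{b-1})$, and $\d\nu$ stands for integration over all outcomes present. With $\widehat f_q:=f_q(\hat x)$, set
\[
K_{q_{a:b}}:=U\widehat f_{q_{b-1}}\cdots U\widehat f_{q_a},\qquad\text{so that}\quad \int K^*K\,\d\nu=\int KK^*\,\d\nu=\id .
\]
For an initial state $\rho_0$, the record $Q_{0:n}$ has density $\tr(K\rho_0K^*)$, and the conditional state is $\rho_n=K\rho_0K^*/\tr(K\rho_0K^*)$, with $K=K_{Q_{0:n}}$. The next outcome has the Born density
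\[
\Pi(q|\rho_n):=\tr\big(\rho_n|\widehat f_q|^2\big).
\]

\subsection{The classical record}

In the classical model $\xi\sim\mu$ and, given $\xi$, the outcomes $Q_t$, $t\in\mathbb Z$, are independent with densities $\pp_{\xi_t}$. We put
\[
f_{q_{a:b}}(\xi):=\prod_{a\le t<b}f_{q_t}(x_t),\qquad \pp_\xi(q_{a:b}):=|f_{q_{a:b}}(\xi)|^2,\qquad \pp:=\int\pp_\xi\,\d\mu .
\]
The \textit{classical predictor} $\pi_k(\,\cdot\,|q_{-k:0})$ is the conditional density of $Q_0$ given $Q_{-k:0}=q_{-k:0}$. We fix a version that is a probability density for every value of the condition.

Let $L_k:=\log[\pp_\xi(Q_0)/\pi_k(Q_0|Q_{-k:0})]$. The means $\EE L_k$ are non-negative, non-increasing and, by (P3), finite. For $k'>k$ the number $x=\EE L_k-\EE L_{k'}$ is a relative entropy, so that $\EE|L_k-L_{k'}|\le x+\sqrt{2x}$; see \cite{Ba}. Hence $L_k$ has an $L^1$-limit $L_\infty$. The ergodic averages of $L_k$ and $L_\infty$ depend only on $\xi$, by Kolmogorov's zero-one law. We denote them by $I_k(\xi)$ and $I(\xi)$, and we call $I$ the \textit{information rate}. By the mean ergodic theorem,
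\begin{equation}\label{eq:SMB}
\frac1n\log\frac{\pp_\xi(Q_{0:n})}{\prod_{t<n}\pi_k(Q_t|Q_{t-k:t})}\to I_k(\xi),\qquad
\frac1n\log\frac{\pp_\xi(Q_{0:n})}{\pp(Q_{0:n})}\to I(\xi)\qquad\text{in }L^1 .
\end{equation}
By stationarity the same holds for any deterministic intervals of length $n$, in the past or in the future. Moreover,
\begin{equation}\label{eq:eta}
\eta_k:=\int|I_k-I|\,\d\mu\underset{k\to\infty}{\longrightarrow}0,\qquad\text{and}\qquad 0\le I\le\lambda\quad\text{a.e.}
\end{equation}
To see the last assertion, let $G$ be invariant. Then $n\int I\,\d\mu_G$ equals, up to $o(n)$, the mutual information of $\xi\sim\mu_G$ and $Q_{0:n}$. Given a finite partition of $\Gamma_0$, this is at most the entropy of the itinerary of $\xi$, plus $n$ times the information that $Q_0$ carries about $\xi$ given its cell. The latter information is small for fine partitions, by (P3). So $\int I\,\d\mu_G$ is at most the Kolmogorov--Sinai entropy of $\mu_G$, which is at most $\int\lambda\,\d\mu_G$ by Ruelle's inequality \cite{Ru} and (L).

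\section{Statement of results}\label{sec:results}

The statements below hold along a single set $\cN$ of density one, which depends on the dynamics, on $\Gamma_0$ and on the detector, but not on the initial states.

We allow the initial state $\rho_0$ to be random and known to the observer. We require that
\begin{equation}\label{eq:init}
\EE\rho_0\le \frac{C_0}{Z}\,\id,\qquad Z:=N^d|\Gamma_0| ,
\end{equation}
with $C_0$ independent of $N$. One example is a coherent state whose center has a bounded density. Another, on the torus, is a uniformly chosen vector of an arbitrary orthonormal basis. Let
\[
w_n:=\EE\tr\big(\rho_n\,T(1_{\Gamma\setminus\Gamma_0})\big)
\]
be the probability of finding the particle outside $\Gamma_0$. On the torus, $w_n=0$.

\begin{theorem}[The track is classical uniformly in time]\label{thm:track}
For every $k\in\mathbb N$, every $\theta>0$ and all initial states satisfying \eqref{eq:init},
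\[
\limsup_{\cN\ni N\to\infty}\ \sup_{n\ge\theta\log N}\Big\{\EE\big\|\Pi(\cdot|\rho_n)-\pi_k(\cdot|Q_{n-k:n})\big\|_{L^1(\nu)}-6w_n\Big\}
\le C_0\Big(4\sqrt{\eta_k}+2\mu\{0<\lambda\le1/\theta\}\Big).
\]
The right side tends to $0$ as $k,\theta\to\infty$.
\end{theorem}

\begin{remark}
There is no upper limit on $n$. In $\rr^{2d}$ the term $w_n$ accounts for the heating of the particle by the detector. In the examples of Sect.~\ref{sec:ham} it is negligible for $n=o(\varepsilon^{-2})$.
\end{remark}

In the rest of this section, $\Gamma$ is the torus and $E$ is finite, with counting measure. For $\rho_0=N^{-d}\id$ the quantum record is a stationary process. Let $h_N$ be its entropy rate and $h_{\rm cl}$ that of the classical record.

\begin{corollary}[Infinite tracks]\label{cor:entropy}
\textup{(i)} $h_N\to h_{\rm cl}$ as $N\to\infty$ in $\cN$.

\textup{(ii)} Suppose that $(\phi,\mu)$ is isomorphic to a Bernoulli shift, and that the operators $U\widehat f_q$ have no non-trivial common invariant subspace. Then the infinite quantum and classical records can be coupled so that, almost surely, they differ on a set of times of density $d_N$, where $d_N\to0$ along $\cN$. For an arbitrary initial state the same holds, with a partner whose law is absolutely continuous with respect to that of the classical record.
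\end{corollary}

Still for $\rho_0=N^{-d}\id$, let $S_n:=\EE S(\rho_n)$, where $S$ is the von Neumann entropy.

\begin{theorem}[Law of purification]\label{thm:page}
For every $\theta>0$,
\[
\lim_{\cN\ni N\to\infty}\frac{S_{\lfloor\theta\log N\rfloor}}{\log N}
=d-\int_\Gamma I(\xi)\,\min\Big\{\theta,\frac1{\lambda(\xi)}\Big\}\,\d\mu(\xi).
\]
\end{theorem}

\begin{remark}
(1) Let $d=1$ and let $\phi$ be ergodic with $\lambda>0$. The limit is $1-I\theta$ for $\theta\le1/\lambda$, and $1-I/\lambda$ for all $\theta\ge1/\lambda$. Thus the entropy drops to $o(\log N)$ within $O(\log N)$ steps if and only if $I=\lambda$. Both cases occur for one and the same map (Sect.~\ref{sec:cat}).

(2) The difference $S_0-S_n$ bounds the information that the track carries about the label of any ensemble of initial states with mean $N^{-d}\id$. Theorem~\ref{thm:page} is thus a counterpart, for unstable motion, of the reconstruction theorem in \cite{BFF}. In the situation of (1), the track discloses the fraction $I/\lambda$ of the initial data, all of it during the first Ehrenfest time.
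\end{remark}

\section{Classical records of orbits issuing from a short segment}\label{sec:segments}

\noindent\textbf{Conventions.} We let $X\to\infty$, put $\ell:=\log(2\pi X)$, and consider $N\in[X,2X]$, so that $\e^{-\ell}/2\le\varepsilon\le\e^{-\ell}$. Estimates are uniform in such $N$. ``With high probability'' (whp) means with probability tending to $1$, and $o(\ell)$ denotes a random variable whose ratio to $\ell$ tends to $0$ in probability.

Given an invariant set $G\subset\Gamma_0$ of positive measure, we call a random point \textit{typical} if its law tends to $\mu_G$ in total variation. Let $\xi$ be typical, and let $\kappa_1\ge\kappa_2\ge\cdots$ denote singular values. By Oseledets' theorem, (L) and the invariance of $\mu_G$, for deterministic $a,b=O(\ell)$,
\begin{equation}\label{eq:Osel}
\kappa_1\big(D\phi^b(\xi_a)\big)=\e^{\lambda(\xi)|b|+o(\ell)},\qquad \kappa_2\big(D\phi^b(\xi_a)\big)\le\e^{o(\ell)} .
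\end{equation}
By (P2), for every $c>0$,
\begin{equation}\label{eq:omega}
\sum_{|t|\le C\ell}\omega(x_t,\e^{-c\ell})\to0\quad\text{in probability.}
\end{equation}
If the orbit of $\xi'$ stays within $\e^{-c\ell}$ of that of $\xi$ during such a time interval, this sum bounds the $L^2$-distance of the amplitudes $f_\cdot(\xi')$ and $f_\cdot(\xi)$ on the interval. Twice the sum bounds $\|\pp_{\xi'}-\pp_\xi\|_1$.

Finally, if $Q$ has conditional density $\pp'$ given some $\sigma$-algebra, and $\pp''$ is any other conditional probability density, Markov's inequality gives
\begin{equation}\label{eq:Markov}
\pp''(Q)\le\e^{o(\ell)}\,\pp'(Q).
\end{equation}

Choose $\Lambda\ge1$ so that, for $t\ge1$, the first two derivatives of $\phi^{\pm t}$ are bounded by $\e^{\Lambda t}$ on $\Gamma_1$, and $\|a\circ\phi^{\pm t}\|_{C^{k_0}}\le\e^{\Lambda t}\|a\|_{C^{k_0}}$ for $a$ supported there. In this section and the next we fix $\theta>0$, then $0<\gamma\le\frac1{20}\min\{1,(\Lambda\theta)^{-1}\}$, and then a sufficiently small $\delta>0$. The set $G$ is assumed to satisfy
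\begin{equation}\label{eq:G}
\lambda_G\le\lambda<\lambda_G+\delta,\quad I_G\le I<I_G+\delta\quad\text{on }G,\qquad 0\le I_G\le\lambda_G,\quad\lambda_G\ge(1+2\gamma)/\theta,
\end{equation}
for two constants $\lambda_G,I_G$. Constants $C$ may depend on $\theta$ and $\gamma$, but \textit{not on $\delta$ or $G$}. We write $A\approx B$ if $|A-B|\le C\delta\ell$ whp. We set
\[
m:=\lfloor\gamma\ell/\lambda_G\rfloor,\qquad j:=\lfloor\delta\ell/(4\Lambda)\rfloor\le m,\qquad\varrho:=\e^{-\delta\ell},
\]
and note that $\e^{\Lambda m}\le\e^{\ell/20}$. A random unit vector $v$ is \textit{expanding} at $\xi$ if $|D\phi^m(\xi)v|=\e^{\lambda(\xi)m+o(\ell)}$. The next two lemmas also hold, with the same proofs, when time is reversed.

\begin{lemma}\label{lem:sep}
Let $\xi$ be typical, $v$ expanding at $\xi$, and $n\le\theta\ell$. Then whp the following holds for all $\xi'=\xi+bv$ with $|b|\le\varrho$.
\begin{enumerate}
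\item[\textup{(i)}] If $|b|\le\e^{-\lambda(\xi)n-2\delta\ell}$, then $|\xi'_t-\xi_t|\le\varrho$ at all multiples $t\le n$ of $j$, and $|\xi'_t-\xi_t|<\varrho^{1/2}$ at all $t\le n$.
\item[\textup{(ii)}] If $|\xi'_t-\xi_t|\le2d\varrho$ at all multiples $t\le n$ of $j$, then $|b|\le\e^{-\lambda(\xi)n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\xi)$ and $A_i:=D\phi^j(\xi_{ij})$. The number of indices $i\le n/j$ stays bounded as $\ell\to\infty$. By \eqref{eq:Osel},
\[
A_i=\e^{\lambda j+o(\ell)}a_ib_i^{\,t}+O(\e^{o(\ell)}),
\]
with unit vectors $a_i,b_i$. Since $\|A_{i+1}A_i\|=\e^{2\lambda j+o(\ell)}$, we have $|b_{i+1}\cdot a_i|=\e^{o(\ell)}$. Since $|A_0v|\ge|D\phi^m(\xi)v|/\|D\phi^{m-j}(\xi_j)\|=\e^{\lambda j+o(\ell)}$, also $|b_0\cdot v|=\e^{o(\ell)}$.

Let $y_i:=\xi'_{ij}-\xi_{ij}$. If $|y_i|\le2d\varrho$, Taylor's formula gives $y_{i+1}=(A_i+B_i)y_i$, with $\|B_i\|\le2d\,\e^{\Lambda j}\varrho\le1$. Suppose that this holds for all $i<i_0$, and expand the product. The product of the rank-one terms exceeds every other term by a factor of at least $\e^{\lambda j+o(\ell)}$. Hence $|y_{i_0}|=|b|\,\e^{\lambda i_0j+o(\ell)}$, uniformly in $b$. Assertion (ii) follows with $i_0=\lfloor n/j\rfloor$. Assertion (i) follows by induction on $i_0$, using $\e^{\Lambda j}\le\varrho^{-1/4}$ for the intermediate times.
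\end{proof}

For a segment $\sigma$, let $\pp_\sigma$ be the average of $\pp_\xi$ over $\xi\in\sigma$. The next lemma says that the record begins to resolve $\sigma$ when its image reaches macroscopic length, and does so at rate $I$ from then on.

\begin{lemma}\label{lem:info}
Let $\sigma$ be a random segment of deterministic length $\e^{-y}$, with $\ell/4\le y\le\ell$. Given $\sigma$, let $\xi$ be uniform on $\sigma$, and let $Q$ be the classical record of $\xi$. Assume that $\xi$ is typical and that the direction of $\sigma$ is expanding at $\xi$. Then, for $n\le\theta\ell$,
\[
\log\frac{\pp_\xi(Q_{0:n})}{\pp_\sigma(Q_{0:n})}\approx I_G\,\big(n-y/\lambda_G\big)_+ .
\]
\end{lemma}

\begin{proof}
Let $a$ be the largest multiple of $j$ not exceeding $\min\{n,(y-(\theta+2)\delta\ell)/\lambda_G\}$. Then $n-a\approx(n-y/\lambda_G)_+$. By \eqref{eq:SMB} it suffices to prove
\begin{equation}\label{eq:factor}
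\log\pp_\sigma(Q_{0:n})\approx\log\pp_\xi(Q_{0:a})+\log\pp(Q_{a:n}).
\end{equation}
Lemma~\ref{lem:sep}(i) applies to all of $\sigma$ up to time $a$. By \eqref{eq:omega}, the ratio $\pp_\sigma(Q_{0:a})/\pp_\xi(Q_{0:a})$ therefore tends to $1$ in probability. The lower bound in \eqref{eq:factor} now follows from \eqref{eq:Markov}, given $\sigma$, with $\pp''=\pp_\sigma(q_{0:a})\pp(q_{a:n})$.

For the upper bound, condition on $(\sigma,\xi,Q_{a:n})$. Then \eqref{eq:Markov} gives $\pp_\sigma(Q_{0:a}|Q_{a:n})\le\e^{o(\ell)}\pp_\xi(Q_{0:a})$. It remains to show that whp
\begin{equation}\label{eq:dom}
\pp_\sigma(Q_{a:n})\le\e^{C\delta\ell}\,\pp(Q_{a:n}).
\end{equation}

Divide $\Gamma$ into congruent cubes of side between $\varrho/2$ and $\varrho$. The \textit{itinerary} of a point is the list of cubes it visits at the times $t=a,a+j,\ldots\le n$. Let $\mathcal W$ be the set of itineraries of those points $\zeta\in\Gamma_0$ for which, at each of these times, $D\phi^j(\zeta_t)$ satisfies $\kappa_1\le\e^{(\lambda_G+2\delta)j}$ and $\kappa_2\le\e^{\delta j}$. On a cube containing such a $\zeta_t$, the map $\phi^j$ differs from its linearization by $O(\e^{\Lambda j}\varrho^2)\le\varrho$. The image of the cube thus meets at most $C\e^{(\lambda_G+C\delta)j}$ cubes. Consequently,
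\[
|\mathcal W|\le C\varrho^{-2d}\big(C\e^{(\lambda_G+C\delta)j}\big)^{(n-a)/j}\le\e^{\lambda_G(n-a)+C\delta\ell}.
\]

Call $\xi\in\sigma\cap G$ \textit{good} if it obeys these bounds on singular values, Lemma~\ref{lem:sep}(i) up to time $a$, and Lemma~\ref{lem:sep}(ii) up to time $n$. Then $\xi$ is good whp. Two good points of $\sigma$ with the same itinerary are at distance at most $\e^{-\lambda_Gn}$. Given $\sigma$, the probability that $\xi$ is good and has a prescribed itinerary is therefore at most
\[
\min\{1,\e^{y-\lambda_Gn}\}\le\e^{-\lambda_G(n-a)+C\delta\ell}\le\e^{C\delta\ell}/|\mathcal W| .
\]
For each $w\in\mathcal W$ choose a point $\zeta^w$ with itinerary $w$. On the time interval $[a,n)$ define
\[
\pp'':=|\mathcal W|^{-1}\sum_w\pp_{\zeta^w},\qquad
\widetilde\pp_\sigma:=\EE\big[1_{\xi\text{ good}}\ \pp_{\zeta^{w(\xi)}}\,\big|\,\sigma\big].
\]
We have shown that $\widetilde\pp_\sigma\le\e^{C\delta\ell}\pp''$. The orbits of $\xi$ and $\zeta^{w(\xi)}$ stay within $\varrho^{1/2}$ on $[a,n)$, so $\EE\|\widetilde\pp_\sigma-\pp_\sigma\|_1\to0$ by \eqref{eq:omega}. Hence $\pp_\sigma(Q_{a:n})\le2\widetilde\pp_\sigma(Q_{a:n})$ whp. Up to $o(1)$ in total variation, the law of $Q_{a:n}$ is dominated by $\pp/\mu(G)$. Markov's inequality gives $\pp''(Q_{a:n})\le\e^{o(\ell)}\pp(Q_{a:n})$, and \eqref{eq:dom} follows.
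\end{proof}

\section{Loss of memory just beyond the Ehrenfest time}\label{sec:memory}

Fix $k$. For a measurable set $G\subset\Gamma_0$ and $n\ge k$, define
\[
D_n(G):=\frac1Z\int\Big\|K_{q_{0:n}}^*\,T\Big(1_G\,\big[\pp_\cdot(q_n)-\pi_k(q_n|q_{n-k:n})\big]\Big)K_{q_{0:n}}\Big\|_1\d\nu ,
\]
where $\|\cdot\|_1$ is the trace norm. Splitting a self-adjoint trace-class operator $A$ into its positive and negative parts, and using $\int KK^*\d\nu=\id$, one finds that
\begin{equation}\label{eq:contr}
\int\|K^*AK\|_1\,\d\nu\le\|A\|_1 .
\end{equation}
Hence $D_n(G)$ is \textit{non-increasing in $n$}. It is also subadditive over disjoint sets, and $D_n(G)\le2\mu(G)$.

\begin{proposition}\label{prop:main}
There is a set $\cN$ of density one such that, for all $k$ and all $\theta>0$,
\[
\limsup_{\cN\ni N\to\infty}D_{\lfloor\theta\log N\rfloor}\big(\{\theta\lambda>1\}\big)\le2\sqrt{\eta_k}.
\]
\end{proposition}

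The rest of this section proves the proposition. Until Sect.~\ref{sec:conclusion}, $G$ is an invariant set satisfying \eqref{eq:G}. We use the lengths
\[
r_+:=\e^{-(1/2-\gamma)\ell},\qquad r_-:=\delta^{-1/4}\e^{-\ell/2},
\]
and, with $C_1:=\theta+4$, the times
\[
n_0:=\Big\lfloor\frac{(\frac12-\gamma)\ell}{\lambda_G}\Big\rfloor,\qquad
n_+:=\Big\lfloor\frac{(\frac12-C_1\delta)\ell}{\lambda_G}\Big\rfloor,\qquad
n_-:=\Big\lfloor\frac{(\frac12+\gamma-C_1\delta)\ell}{\lambda_G}\Big\rfloor .
\]
For small $\delta$ and large $X$ we have $n_+-n_0\ge\ell/C$ and $n_-+n_+\le\theta\log N$. By monotonicity it suffices to bound the average of $D_{n_-+t}(G)$ over $n_0\le t<n_+$. We label the outcomes by the times $-n_-,\dots,t$ and write $q^-:=q_{-n_-:0}$ and $q^+:=q_{0:t+1}$.

\subsection{A pair of conjugate directions}

Divide $\Gamma$ into congruent cubes of side comparable to $\e^{-\ell/4}$. On a cube with center $z_c$, let $v_+$ be a unit vector minimizing $|D\phi^{-m}(z_c)v_+|$. Let $v_-:=-\Omega v_+$, where $\Omega(x,p)=(-p,x)$. Since $D\phi^{-m}$ is symplectic, $v_-$ maximizes $|D\phi^{-m}(z_c)v|$ among unit vectors.

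Let $z\sim\mu_G$, with the vectors $v_\pm$ of its cube. Let $\xi=z+bv_+$ or $\xi=z+bv_-$, where $b$ is independent of $z$ and $b=o(\e^{-\ell/4})$ in probability. Then $\xi$ is typical. Indeed, one may approximate $1_G$ in $L^1$ by a continuous function, and on each cube the displacement is a translation much smaller than the cube.

The matrices $D\phi^{-m}(\xi)$ and $D\phi^{-m}(z_c)$ differ by $O(\e^{-\ell/5})$, while their singular values are at least $\e^{-\ell/20}$. Thus \eqref{eq:Osel} yields
\begin{equation}\label{eq:frame}
|D\phi^{-m}(\xi)v_\pm|=\e^{\mp\lambda(\xi)m+o(\ell)},\qquad|D\phi^{-m}(\xi)v|\le\e^{o(\ell)}|v|\quad\text{for }v\perp v_- .
\end{equation}
In particular, $v_-$ is expanding for the reversed dynamics.

Also, $v_+$ is expanding. To see this, write $D\phi^m(\xi_{-m})=\e^{\lambda m+o(\ell)}a_0b_0^{\,t}+O(\e^{o(\ell)})$, with unit vectors $a_0,b_0$. Applying this matrix to $D\phi^{-m}(\xi)v_+$ gives $v_+=\pm a_0+O(\e^{-\lambda m+o(\ell)})$. Since $\|D\phi^{2m}(\xi_{-m})\|=\e^{2\lambda m+o(\ell)}$, we have $|D\phi^m(\xi)a_0|=\e^{\lambda m+o(\ell)}$, and the same follows for $v_+$.

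\subsection{Reduction to a Fourier transform in one variable}

On $L^2(\rr,\d s)$, let $g(s):=(\pi\varepsilon)^{-1/4}\e^{-s^2/2\varepsilon}$ and $e_u(s):=\e^{ius/\varepsilon}$. Let $\EE_u$ denote the uniform average over $|u|\le r_+$. For $F\in L^2(\rr)$ and an integrable function $\beta$, set
\[
M(F,\beta):=\EE_u\,\beta(u)\,\proj{Fe_u}.
\]
The norm $\|M(F,\beta)\|_1$ is monotone in $|F|$ and is at most $\|F\|^2\,\EE_u|\beta|$. Given $z$, put
\[
F_{q^-}(s):=\overline{f_{q^-}(z+sv_-)},\qquad
\beta_{q^+}(\xi):=\pp_\xi(q_{0:t})\big[\pp_{\xi_t}(q_t)-\pi_k(q_t|q_{t-k:t})\big],
\]
and write $\beta_{q^+}(u):=\beta_{q^+}(z+uv_+)$. Note that $\int|\beta_{q^+}|\,\d\nu\le2$.

\begin{lemma}\label{lem:reduction}
Uniformly in $n_0\le t<n_+$,
\[
\frac{D_{n_-+t}(G)}{\mu(G)}\le\EE_z\int\big\|M(F_{q^-}g,\beta_{q^+})\big\|_1\,\d\nu+o(1).
\]
\end{lemma}

\begin{proof}
\textit{The future.} By Lemma~\ref{lem:spread}, the state $|\xi\rangle$ follows $\xi\sim\mu_G$ on $[0,n_+]$, in the sense of Appendix~\ref{app}. By Lemma~\ref{lem:toeplitz} and \eqref{eq:contr},
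\[
D_{n_-+t}(G)=\frac1Z\int\big\|K_{q^-}^*T(1_G\beta_{q^+})K_{q^-}\big\|_1\,\d\nu+o(1).
\]
Since $z+uv_+$ is typical, we may replace $Z^{-1}T(1_G\beta_{q^+})$ by $\mu(G)\,\EE_z\EE_u\,\beta_{q^+}(u)\proj{z+uv_+}$. We take $\EE_z$ outside the norm. Let $J$ be the map of Lemma~\ref{lem:J}, so that $J(ge_u)$ is the coherent state at $z+uv_+$. Since $\|J\|\le1+o(1)$, it suffices to prove
\begin{equation}\label{eq:past}
\EE_z\EE_u\int\big\|\big(K_{q^-}^*J-U^{-n_-}JF_{q^-}\big)\,ge_u\big\|^2\,\d\nu\to0 .
\end{equation}

\textit{The past.} The uniform law of $u$ is at most three times the centered Gaussian law of variance $r_+^2$. Put $\varsigma:=r_+^2+\varepsilon/2$. Let $g_s$ be the normalized real Gaussian such that $g_s^2$ has mean $s$ and variance $\varepsilon^2/4\varsigma$. The Gaussian mixture of the states $ge_u$ equals the mixture of the states $g_s$, with $s$ centered Gaussian of variance $\varepsilon/2-\varepsilon^2/4\varsigma$. Indeed, both have the centered Gaussian Wigner function with variances $\varsigma$ and $\varepsilon/2$.

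It is therefore enough to prove \eqref{eq:past} with this random $g_s$ in place of $ge_u$. The point $\xi:=z+sv_-$ is typical. We compare both terms in \eqref{eq:past} with $F_{q^-}(s)\,U^{-n_-}Jg_s$.

Up to mass $o(1)$, the density $g_s^2$ is concentrated where $|s'-s|\le\e^{\delta\ell}\varepsilon/r_+$, and $\e^{\delta\ell}\varepsilon/r_+\le\e^{-\lambda(\xi)n_--2\delta\ell}$ whp. The time-reversed Lemma~\ref{lem:sep}(i) and \eqref{eq:omega} give
\[
\EE\int\big\|(F_{q^-}-F_{q^-}(s))\,g_s\big\|^2\,\d\nu\to0 .
\]
This handles the second term.

For the first term, by Lemma~\ref{lem:follow}, we must show that $\psi:=Jg_s$ follows $\xi$ on $[-n_-,0]$. Let $c_\xi$ be one fixed family of cost functions from the proof of Lemma~\ref{lem:spread}. For $0\le i\le m$, apply \eqref{eq:AW} to $c_{\xi_{-i}}$, then (SC) $i$ times, and then Lemma~\ref{lem:J}. The accumulated error is $O(\varepsilon+\varepsilon^2m\e^{\Lambda m})=O(\varepsilon)$. By Taylor's formula,
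\[
\Delta(U^{-i}\psi,\xi_{-i})\le C\,\EE_\zeta|D\phi^{-i}(\xi)\zeta|^2+C\e^{2\Lambda m}\varsigma^2+C\varepsilon ,
\]
where $\zeta$ is the Gaussian vector of Lemma~\ref{lem:J}. The second term is $O(\varepsilon)$. The first is at most $C\e^{2\Lambda m}\varsigma\le\e^{-\ell/2}$. For $i=m$, \eqref{eq:frame} gives the better bound
\[
\EE_\zeta|D\phi^{-m}(\xi)\zeta|^2\le\Big(\varsigma\,\e^{-2\lambda(\xi)m}+\frac{\varepsilon^2}{\varsigma}\,\e^{2\lambda(\xi)m}+\varepsilon\Big)\e^{o(\ell)}\le\varepsilon\,\e^{2\delta m+o(\ell)} .
\]
So at time $-m$ the squeezed state has nearly the width of a coherent state. For $m\le i\le n_-$, Lemma~\ref{lem:spread} now gives, whp,
\[
\Delta(U^{-i}\psi,\xi_{-i})\le\varepsilon\,\e^{2\delta m+2\lambda(\xi)(n_--m)+o(\ell)}\le\e^{2\delta n_--2C_1\delta\ell+o(\ell)}\le\e^{-\delta\ell}. \qedhere
\]
\end{proof}

We now give the right side of Lemma~\ref{lem:reduction} a probabilistic meaning. Let
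\[
\sigma_\pm:=\{z+bv_\pm:|b|\le r_\pm\},
\]
identified with $[-r_\pm,r_\pm]$. Given $z$, draw $\xi^\pm$ independently and uniformly from $\sigma_\pm$. Let $Q^+$ be the classical record of $\xi^+$ on $[0,n_+)$, and $Q^-$ that of $\xi^-$ on $[-n_-,0)$. Let $\mu_-$ be the conditional law of $\xi^-$ given $(z,Q^-)$. Let $\mu_+^t$ be the conditional law of $\xi^+$ given $(z,Q^+_{0:t})$, and put $\mu_+:=\mu_+^{n_+}$. \textit{All these objects depend on $X$, but not on $N$.}

For probability measures $\mu',\mu''$ on $\rr$, define a density matrix on $L^2(\mu'')$ by
\[
R(\mu',\mu''):=\int\proj{e_u}\,\d\mu'(u),\qquad\text{and set}\quad R_t:=R(\mu_+^t,\mu_-).
\]
Split $\beta_{q^+}=\beta'+\beta''$ by subtracting and adding $\pp_{\sigma_+}(q_t|q_{0:t})$ inside the bracket, with $\beta''$ the part containing $\pi_k$. The contribution of $\beta''$ is at most
\[
a_t:=\EE\big\|\pp_{\sigma_+}(\cdot|Q^+_{0:t})-\pi_k(\cdot|Q^+_{t-k:t})\big\|_1 .
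\]
In the contribution of $\beta'$, cut $g$ off at $|s|=r_-$. By Chebyshev's inequality this costs at most $4\delta^{1/4}$. On the remaining interval, $g^2\le2\delta^{-1/4}(2r_-)^{-1}$. If $g^2$ is replaced by the uniform density $(2r_-)^{-1}$, Bayes' formula shows that the trace norm becomes $\pp_{\sigma_-}(q^-)\,\pp_{\sigma_+}(q^+)\,\|R_{t+1}-R_t\|_1$. Altogether,
\begin{equation}\label{eq:split}
\frac{D_{n_-+t}(G)}{\mu(G)}\le a_t+2\delta^{-1/4}\,\EE\|R_{t+1}-R_t\|_1+4\delta^{1/4}+o(1).
\end{equation}

\subsection{The classical term}

Abbreviate the two densities in $a_t$ by $P_t$ and $P_t'$, and let $b_t:=\int\sqrt{P_tP_t'}\,\d\nu$. Since $b\,\e^{1-b}\le1$, the product of the factors $\e^{1-b_t}\sqrt{P_t'/P_t}\,(Q_t^+)$, $n_0\le t<n_+$, has mean at most $1$. Also $\|P_t-P_t'\|_1^2\le8(1-b_t)$. Markov's inequality gives
\[
\sum_t\|P_t-P_t'\|_1^2\le4\sum_t\log\frac{P_t(Q^+_t)}{P_t'(Q^+_t)}+o(\ell)\approx4\big(I_k(\xi^+)-I(\xi^+)\big)(n_+-n_0).
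\]
In the last step we compared both products with $\pp_{\xi^+}(Q^+_{n_0:n_+})$, using \eqref{eq:SMB} for $P_t'$, and Lemma~\ref{lem:info} with $n=n_0$ and $n=n_+$ for $P_t$. Each summand on the left is at most $4$, so we may take expectations. We obtain
\begin{equation}\label{eq:classical}
\frac1{n_+-n_0}\sum_ta_t\le2\Big(\int|I_k-I|\,\d\mu_G\Big)^{1/2}+C\sqrt\delta+o(1).
\end{equation}

\subsection{The quantum term}

Let $\alpha:=1-I_G/\lambda_G\in[0,1]$, and let $\langle\cdot\rangle_X$ denote the average over $N\in[X,2X]$.

\begin{lemma}\label{lem:entropy}
For large $X$,
\[
\EE S(R_0)\le\alpha\gamma\ell+C\delta\ell\quad\text{for all }N\in[X,2X],\qquad\big\langle\EE S(R_{n_+})\big\rangle_X\ge\alpha\gamma\ell-C\delta\ell .
\]
\end{lemma}

\begin{proof}
\textit{Dimension of the posterior laws.} For $0\le y\le\gamma\ell$, divide $\sigma_\pm$ into $\lceil\e^y\rceil$ equal pieces, and let $\sigma^y_\pm$ be the piece containing $\xi^\pm$. By Bayes' formula,
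\[
\mu_\pm(\sigma^y_\pm)=\lceil\e^y\rceil^{-1}\,\pp_{\sigma_\pm^y}(Q^\pm)\big/\pp_{\sigma_\pm}(Q^\pm).
\]
For both signs, $\lambda_Gn_\pm+\log r_\pm\approx\gamma\ell$. Lemma~\ref{lem:info}, applied to $\sigma_\pm$ and to $\sigma_\pm^y$, therefore gives
\begin{equation}\label{eq:dim}
\log\mu_\pm(\sigma_\pm^y)\approx-y+\frac{I_G}{\lambda_G}\gamma\ell-\frac{I_G}{\lambda_G}(\gamma\ell-y)=-\alpha y .
\end{equation}

We also note a symmetry. The states $R(\mu',\mu'')$ and $R(\mu'',\mu')$ are the two marginals of the unit vector $\e^{ius/\varepsilon}\in L^2(\mu'\otimes\mu'')$. They have the same entropy, which is consequently concave in each of the two measures.

\textit{Upper bound.} Take $y=\gamma\ell$. Measuring which piece of $\sigma_-$ contains $s$, and discarding the result, cannot decrease the entropy of $R_0$. Hence $S(R_0)$ is at most the Shannon entropy of this partition under $\mu_-$, plus the largest entropy of $R(\mu_+^0,\mu'')$ with $\mu''$ supported in one piece.

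The Shannon entropy has mean $\EE[-\log\mu_-(\sigma_-^y)]$. The variable in the bracket exceeds $\log\lceil\e^y\rceil+x$ with probability at most $\e^{-x}$. So \eqref{eq:dim} bounds its mean by $\alpha\gamma\ell+C\delta\ell$.

For the second term, use the symmetry to pass to $L^2(\mu_+^0)$, where $\mu^0_+$ is uniform. On a piece with center $s_0$, the quantity $|s-s_0|r_+/\varepsilon$ is at most $C\delta^{-1/4}$. In the orthonormal basis $\exp[iu(s_0/\varepsilon+\pi l/r_+)]$, $l\in\mathbb Z$, the diagonal entries of $R(\mu'',\mu_+^0)$ are then at most $C_\delta/(1+l^2)$. Its entropy is thus bounded independently of $\ell$.

\textit{Lower bound.} Let $Y_\pm\subset\sigma_\pm$ be the set of points whose piece has $\mu_\pm$-mass at most $\e^{-\alpha y+C\delta\ell}$ for each of the finitely many $y\in\{0,\delta\ell,2\delta\ell,\dots\}$ with $y\le\gamma\ell$. By \eqref{eq:dim}, $\mu_\pm(Y_\pm)\to1$ in probability. Let $\widetilde\mu_\pm$ be $\mu_\pm$ conditioned on $Y_\pm$. Then whp
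\begin{equation}\label{eq:Frostman}
\widetilde\mu_\pm(B)\le\e^{-\alpha y+C\delta\ell}\quad\text{for all intervals $B$ of length at most }r_\pm\e^{-y},\quad0\le y\le\gamma\ell .
\end{equation}
The purity of $\widetilde R:=R(\widetilde\mu_+,\widetilde\mu_-)$ is
\[
\tr\widetilde R^2=\int\e^{2\pi iN(u-u')(s-s')}\,\d\widetilde\mu_+(u)\,\d\widetilde\mu_+(u')\,\d\widetilde\mu_-(s)\,\d\widetilde\mu_-(s') .
\]
This expression is non-negative for every real $N$. Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[1,2]$, such that $\int\chi(x)\e^{2\pi ixb}\d x=0$ for $|b|\ge1$. Multiply by $\chi(N/X)$ and integrate over $N\in\rr$. On the torus, sum over $N\in\mathbb Z$ instead and use Poisson's formula; only one term survives, because $r_+r_-\to0$. In both cases,
\[
\big\langle\tr\widetilde R^2\big\rangle_X\le C\,(\widetilde\mu_+^{\otimes2}\otimes\widetilde\mu_-^{\otimes2})\big\{|u-u'|\,|s-s'|\le1/X\big\}.
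\]
Now $1/X\le Cr_+r_-\e^{-\gamma\ell}$. On the event in braces there is therefore an integer $0\le y\le\gamma\ell$ with $|u-u'|\le Cr_+\e^{-y}$ and $|s-s'|\le Cr_-\e^{-(\gamma\ell-y)}$. By \eqref{eq:Frostman},
\[
\big\langle\tr\widetilde R^2\big\rangle_X\le\sum_y\e^{-\alpha y-\alpha(\gamma\ell-y)+C\delta\ell}\le\e^{-\alpha\gamma\ell+C\delta\ell}.
\]
Since $S(\widetilde R)\ge-\log\tr\widetilde R^2$, Jensen's inequality gives $\langle S(\widetilde R)\rangle_X\ge\alpha\gamma\ell-C\delta\ell$ whp. By separate concavity, $S(R_{n_+})\ge\mu_+(Y_+)\,\mu_-(Y_-)\,S(\widetilde R)$. Taking expectations completes the proof.
\end{proof}

Given $(z,Q^-)$, the sequence $R_t$ is a martingale. The mean relative entropy of $R_{t+1}$ with respect to $R_t$ therefore equals $\EE S(R_t)-\EE S(R_{t+1})$. By the quantum Pinsker inequality and Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:quantum}
\Big\langle\sum_{t<n_+}\EE\|R_{t+1}-R_t\|_1^2\Big\rangle_X\le2\big\langle\EE S(R_0)-\EE S(R_{n_+})\big\rangle_X\le C\delta\ell .
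\end{equation}

\subsection{End of the proof of Proposition~\ref{prop:main}}\label{sec:conclusion}

Average \eqref{eq:split} over $n_0\le t<n_+$, and use \eqref{eq:classical}, \eqref{eq:quantum} and the Cauchy--Schwarz inequality. With $n=\lfloor\theta\log N\rfloor$, we get
\[
\limsup_{X\to\infty}\Big\langle\Big(\frac{D_n(G)}{\mu(G)}-2\Big(\int|I_k-I|\,\d\mu_G\Big)^{1/2}\Big)_+\Big\rangle_X\le C\delta^{1/4}.
\]
Partition $\{\theta\lambda>1+3\gamma\}$ according to the values of $\lambda_G:=\delta\lfloor\lambda/\delta\rfloor$ and $I_G:=\delta\lfloor I/\delta\rfloor$. For $\delta<\gamma/\theta$ this gives finitely many invariant sets satisfying \eqref{eq:G}. Sum over those of positive measure, using subadditivity and the Cauchy--Schwarz inequality:
\[
\limsup_{X\to\infty}\Big\langle\big(D_n(\{\theta\lambda>1\})-2\sqrt{\eta_k}\big)_+\Big\rangle_X\le C\delta^{1/4}+2\mu\{1<\theta\lambda\le1+3\gamma\}.
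\]
Let $\delta\to0$ and then $\gamma\to0$. The left side must vanish.

A bounded non-negative function whose averages tend to zero tends to zero along a set of density one. We apply this to a summable positive combination of the functions just estimated, over all $k$ and all rational $\theta$. This defines $\cN$. For irrational $\theta$, use monotonicity in $n$ and a rational $\theta'<\theta$. The additional error $2\mu\{1/\theta<\lambda\le1/\theta'\}$ vanishes as $\theta'\nearrow\theta$. \qed

\section{Proofs of Theorem~\ref{thm:track}, Corollary~\ref{cor:entropy} and Theorem~\ref{thm:page}}\label{sec:proofs}

We start with two observations. First, if $a$ depends only on $x$, then $T(a)$ is multiplication by the convolution of $a$ with a Gaussian of variance $\varepsilon/2$. Therefore
\begin{equation}\label{eq:smooth}
\int\big||\widehat f_q|^2-T(\pp_\cdot(q))\big|\,\d\nu\le2\,T\big(\omega(\cdot,\varepsilon^{1/4})\big)+o(1).
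\end{equation}
Second, Lemma~\ref{lem:toeplitz} applies to every fixed $n$ and every invariant set. In particular, on the torus, the finite-dimensional laws of the stationary quantum record converge to the classical ones.

\subsection{Proof of Theorem~\ref{thm:track}}

On $G_0:=\{\lambda=0\}$ we have $I=0$, by \eqref{eq:eta}. Lemma~\ref{lem:toeplitz} with $n=k$ and Pinsker's inequality give
\[
\limsup_{N\to\infty}D_k(G_0)\le\EE\big[1_{G_0}(\xi)\,\|\pp_\xi-\pi_k(\cdot|Q_{-k:0})\|_1\big]\le\Big(2\int_{G_0}I_k\,\d\mu\Big)^{1/2}\le\sqrt{2\eta_k}.
\]
Together with Proposition~\ref{prop:main} and monotonicity, this yields
\begin{equation}\label{eq:Dtotal}
\limsup_{\cN\ni N\to\infty}\ \sup_{n\ge\theta\log N}D_n(\Gamma_0)\le4\sqrt{\eta_k}+2\mu\{0<\lambda\le1/\theta\}.
\end{equation}

The expectation in the theorem equals $\EE\int|\tr(\rho_0K^*(|\widehat f_{q_n}|^2-\pi_k)K)|\,\d\nu$, with $K=K_{q_{0:n}}$. With $b:=\pp_\cdot(q_n)-\pi_k$, we decompose
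\[
|\widehat f_{q_n}|^2-\pi_k=T(1_{\Gamma_0}b)+T(1_{\Gamma\setminus\Gamma_0}b)+\big(|\widehat f_{q_n}|^2-T(\pp_\cdot(q_n))\big).
\]
For self-adjoint $A$, \eqref{eq:init} gives $\EE|\tr\rho_0A|\le C_0\|A\|_1/Z$. So the first term contributes at most $C_0D_n(\Gamma_0)$. The second contributes at most $2w_n$.

Since $\int KK^*\d\nu=\id$, the bound \eqref{eq:init} also holds for $\EE\rho_n$. By \eqref{eq:smooth}, (P2) and $\omega\le2$, the third term contributes at most $4w_n+o(1)$, uniformly in $n$. The theorem now follows from \eqref{eq:Dtotal}. \qed

\subsection{Proof of Corollary~\ref{cor:entropy}}

Let $H$ denote Shannon entropy, which is uniformly continuous on the probability vectors on $E$. We have $h_N=\lim_n\EE H(\Pi(\cdot|\rho_n))$. By Theorem~\ref{thm:track}, along $\cN$ this differs from the quantum expectation of $H(\pi_k)$ by an error that vanishes as $N\to\infty$ and then $k\to\infty$. That expectation involves only $k$ consecutive outcomes, so it converges to its classical value $H(Q_0|Q_{-k:0})$. The latter tends to $h_{\rm cl}$. This proves (i).

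For (ii), the classical record is a factor of the product of $\phi$ with an i.i.d.\ sequence, and hence of a Bernoulli shift. By Ornstein's theorem \cite{Or} it is finitely determined: ergodic stationary processes converge to it in the $\bar d$-distance whenever their finite-dimensional laws and their entropy rates converge to its own.

The quantum record is ergodic. Indeed, the map $A\mapsto\sum_qK_q^*AK_q$ is unital and trace-preserving, so its fixed points commute with all $K_q=U\widehat f_q$. They are therefore scalars, and the Ces\`aro means of the powers of this map converge to the normalized trace.

The $\bar d$-distance $d_N$ is attained by an ergodic joining, which is the required coupling. Any initial state satisfies $\rho_0\le\id$, so the law of its record is dominated by $N^d$ times the stationary law. The same conditional coupling kernel can thus be used. \qed

\subsection{Proof of Theorem~\ref{thm:page}}

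Let $\mathsf R$ be a reference system purifying the initial state. Given the record, the particle and $\mathsf R$ are in a pure state. Hence $S_n=S(\mathsf R|Q_{0:n})$, the difference $S_0-S_n$ is the mutual information of $\mathsf R$ and $Q_{0:n}$, and
\[
\iota_n:=S_n-S_{n+1}=H(Q_n|Q_{0:n})-S(Q_n|\mathsf R,Q_{0:n})\in[0,\log|E|].
\]
We use the Alicki--Fannes inequality \cite{AF}: if two states of a bipartite system $AB$ are at trace distance $x\le1$, their conditional entropies $S(A|B)$ differ by at most $4x\log\dim A+2H(x,1-x)$.

\medskip
\textit{Upper bound on the information.} Let $n=\lfloor\theta\log N\rfloor$ and $G=\{\theta\lambda>1\}$. Suppose that a measurement at time $n$ has a result represented by a positive operator $A$. The unnormalized state of $\mathsf R$ is then the transpose of $N^{-d}K^*AK$.

Replace the measurement at time $n$ by the coherent-state measurement, with result $\zeta\in\Gamma$, and draw $Q_n$ from $\pp_\zeta$. By \eqref{eq:smooth} and \eqref{eq:contr}, this changes the joint state of $(\mathsf R,Q_{0:n+1})$ by $o(1)$ in trace norm. So it changes $S(Q_n|\mathsf R,Q_{0:n})$ by $o(1)$.

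Further conditioning can only lower this entropy. We condition on whether $\zeta\in G$, and on $\zeta$ itself if $\zeta\notin G$. On the event $\zeta\in G$, the unnormalized joint state is at distance $D_n(G)$ from the one in which $Q_n$ is drawn from $\pi_k(\cdot|Q_{n-k:n})$. By Lemma~\ref{lem:toeplitz}, the joint law of $Q_{n-k:n}$ and $1_G(\zeta)$ tends to the classical one. Proposition~\ref{prop:main} thus gives
\[
\liminf_{\cN\ni N\to\infty}S(Q_n|\mathsf R,Q_{0:n})\ge\EE\big[1_GH(\pi_k)+1_{G^c}H(\pp_\xi)\big]-o_k(1),
\]
where the expectation is classical and $o_k(1)\to0$ as $k\to\infty$. On the other hand, $H(Q_n|Q_{0:n})\le H(Q_n|Q_{n-k:n})\to\EE H(\pi_k)$. Letting $k\to\infty$, and writing $\pi_\infty$ for the classical predictor given the infinite past, we find
\[
\limsup_{\cN\ni N\to\infty}\iota_{\lfloor\theta\log N\rfloor}\le\EE\big[1_{G^c}\big(H(\pi_\infty)-H(\pp_\xi)\big)\big].
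\]
Given the infinite past, $Q_0$ is independent of $1_G(\xi)$. Indeed, by stationarity and the chain rule, their mutual informations given $Q_{-k:0}$ have a sum over $k$ of at most $\log2$. The right side therefore equals $\EE[1_{G^c}L_\infty]=\int_{\{\theta\lambda\le1\}}I\,\d\mu$. Since $\iota_n$ is bounded, Fatou's lemma yields
\[
\limsup_{\cN\ni N\to\infty}\frac{S_0-S_{\lfloor\theta\log N\rfloor}}{\log N}\le\int_0^\theta\int_{\{\theta'\lambda\le1\}}I\,\d\mu\,\d\theta'=\int I\min\{\theta,1/\lambda\}\,\d\mu .
\]

\textit{Lower bound on the information.} Partition $\Gamma$ into finitely many invariant sets $G=\{\lambda_G\le\lambda<\lambda_G+\delta\}$, now allowing $\lambda_G=0$. Let
\[
n_G:=\Big\lfloor\tfrac12\min\Big\{\theta,\frac{1-\delta}{\lambda_G+\delta}\Big\}\log N\Big\rfloor .
\]
Draw $\xi\sim\mu$ and, if $\xi\in G$, prepare the state $U^{-n_G}|\xi_{n_G}\rangle$. By Lemma~\ref{lem:spread}, used in both time directions, this state follows $\xi$ on $[0,2n_G]$.

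The mean of this ensemble is $\rho'=N^{-d}\sum_GU^{-n_G}T(1_G)U^{n_G}$. Lemma~\ref{lem:toeplitz}, applied to the trivial detector $f\equiv1$, gives $\|\rho'-N^{-d}\id\|_1\to0$. By the Alicki--Fannes inequality, using $\rho'$ as the initial state changes $S_0-S_n$ by $o(\log N)$.

The ensemble can be prepared by a measurement on $\mathsf R$. By data processing, $S_0-S_n$ for $\rho'$ is at least the mutual information of $\xi$ and $Q_{0:n}$. This is at least the average over $G$ of the mutual information of $\xi\sim\mu_G$ and $Q_{0:2n_G}$.

By Lemma~\ref{lem:follow}, the joint law of these two variables is within $o(1)$ of the classical one in total variation. Since $E$ is finite, their mutual information differs from the classical one by $o(\log N)$. By \eqref{eq:SMB},
\[
S_0-S_{\lfloor\theta\log N\rfloor}\ge\sum_G2n_G\int_GI\,\d\mu-o(\log N).
\]
Let $\delta\to0$. Since $S_0=d\log N$, the theorem is proved. \qed

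\section{Examples of particle dynamics, and a counterexample}\label{sec:examples}

\subsection{Particle in a confining potential and a magnetic field}\label{sec:ham}

Let $h(x,p)=\frac12|p-A(x)|^2+V(x)$, where $A$ is linear and $V$ is smooth, tends to $+\infty$, and has bounded derivatives of all orders $\ge2$. Let $\phi$ be its time-$\tau$ map, $U=\exp(-i\tau\Op(h)/\varepsilon)$, and $\Gamma_0=\{h\le E_0\}$. Assumption (SC) is Egorov's theorem for Weyl quantization \cite{BR}.

Assumption (L) holds for \textit{every} such Hamiltonian if $d\le2$. Indeed, the Hamiltonian vector field is invariant and has exponent $0$ where it does not vanish, by recurrence. Exponents come in pairs $\pm\lambda$. At almost every point of the critical set of $h$, the Hessian vanishes as well, so all exponents there are zero.

Assumption (L) also holds for $d=3$ if $h$ is axially symmetric. The vector fields of $h$ and of the angular momentum then span an isotropic plane of exponent $0$ almost everywhere. The Oseledets space of exponent $0$ is symplectic, so it has dimension at least four.

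Suppose that $f_q(x)=g(q-x)$ with a real Schwartz function $g$. Averaged over outcomes, a measurement is a symmetric random momentum kick of size $O(\varepsilon)$. For a smooth cutoff $\chi$, the mean of $\Op(\chi\circ h)$ therefore changes by $O(\varepsilon^2)$ per step. For coherent initial states centered in $\{h\le E_0-1\}$, it follows that $w_n\le Cn\varepsilon^2+o(1)$. Theorem~\ref{thm:track} thus describes the track up to the time scale $\varepsilon^{-2}$ on which heating sets in.

\subsection{Kicked particles}

On the two-dimensional torus, (L) is automatic. Assumption (SC) holds for every composition of time-$\tau$ maps of smooth Hamiltonians and quantized linear automorphisms \cite{BDB,BR}. The results of Sect.~\ref{sec:results} therefore apply to the standard map at every kick strength, whatever the structure of its phase space. Smooth area-preserving Anosov maps are Bernoulli, as required in Corollary~\ref{cor:entropy}(ii).

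\subsection{A cat map: both phases, and the exceptional set}\label{sec:cat}

Let $\phi$ be given by the matrix $M=\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$, so that $\lambda=\log(2+\sqrt3)$ and $x_{t+1}=4x_t-x_{t-1}$ modulo $1$.

First take the sharp detector with seven equal cells. The positions of two orbits with the same two-sided record differ by numbers $|y_t|\le1/7$. The integer $y_{t+1}-4y_t+y_{t-1}$ must then vanish, and a bounded solution of this recursion is zero. So the record determines the orbit, and $I=\lambda$. By Theorem~\ref{thm:page}, the entropy is $o(\log N)$ from the Ehrenfest time on.

Next take $E=\{0,1,2\}$ and
\begin{equation}\label{eq:weak}
f_q(x)=\frac1{\sqrt3}\Big(\frac45+\frac35\,\e^{2\pi i(x-q/3)}\Big).
\end{equation}
No non-zero polynomial with coefficients in $\{0,\pm1\}$ vanishes at $2+\sqrt3$. Hence no non-trivial product of the characters $\e^{\pm2\pi ix_t}$, over distinct times, is constant. It follows that the classical record is i.i.d.\ and uniform, and $0<I\le\log3<\lambda$. For $N\in\cN$, a positive fraction of the entropy thus survives up to every multiple of the Ehrenfest time.

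The last result uses the short quantum periods of cat maps found in \cite{BoDB}.

\begin{proposition}\label{prop:cat}
For this map and the detector \eqref{eq:weak}, the conclusions of Theorem~\ref{thm:track} and Corollary~\ref{cor:entropy}\textup{(i)} fail along an infinite sequence of values of $N$.
\end{proposition}

\begin{proof}
Let $a_0=0$, $a_1=1$ and $a_{t+1}=4a_t-a_{t-1}$, so that $M^t=a_tM-a_{t-1}\id$. Take $N=a_n$. Then $M^n$ is a scalar modulo $N$. Since $\det M=1$, we get $M^{2n}\equiv\id$, and hence $a_{2n-t}\equiv-a_t$ modulo $N$.

Let $Y=\e^{2\pi i\hat x}$ and $Y_t=U^{-t}YU^t$. Egorov's theorem is exact for linear maps. So $Y^*Y_tY=\e^{2\pi ia_t/N}Y_t$, and $Y_{2n}$ equals $Y$ up to a phase. With $\varpi=\e^{2\pi i/3}$, one has, for every operator $A$,
\[
\sum_q\widehat f_q^*A\widehat f_q=\tfrac{16}{25}A+\tfrac9{25}Y^*AY,\qquad
\sum_q\varpi^q\widehat f_q^*A\widehat f_q=\tfrac{12}{25}AY,\qquad
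\sum_q\varpi^{-q}\widehat f_q^*A\widehat f_q=\tfrac{12}{25}Y^*A .
\]
For $\rho_0=\id/N$, these identities give
\[
\big|\EE\,\varpi^{Q_{2n}-Q_0}\big|=\Big(\frac{12}{25}\Big)^2\prod_{t=1}^{2n-1}\Big|\frac{16}{25}+\frac9{25}\,\e^{2\pi ia_t/N}\Big| .
\]
Each factor is at least $7/25$, and at least $1-C\operatorname{dist}(a_t/N,\mathbb Z)^2$. Moreover, $\operatorname{dist}(a_t/N,\mathbb Z)\le3^{-|t-n|}$. The right side is thus at least some $c>0$ independent of $n$.

The classical predictor is uniform for every $k$. By stationarity, $\EE\|\Pi(\cdot|\rho_t)-\pi_k\|_1\ge c$ for all $t\ge2n$. Pinsker's inequality then gives $h_N\le\log3-c^2/2$, whereas $h_{\rm cl}=\log3$.
\end{proof}

Three questions remain open. Our method does not treat several positive Lyapunov exponents. It does not decide whether the exceptional set of values of $N$ is needed for generic non-linear dynamics. Finally, we expect the entropy plateau to last much longer than any multiple of $\log N$, but we have not proved a quantitative bound.

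\appendix

\section{Wave packets and semi-classical estimates}\label{app}

In this appendix $G\subset\Gamma_0$ is any invariant set of positive measure, $\xi$ is typical, $n=O(\ell)$, and state vectors have norm $1+o(1)$. We measure the spread of $\psi$ around $\xi$ by
\[
\Delta(\psi,\xi):=\big\langle\psi,T\big(\min\{1,|\cdot-\xi|^2\}\big)\psi\big\rangle .
\]
Note that $\Delta(|\xi\rangle,\xi)\le C\varepsilon$. We say that a random vector $\psi$ \textit{follows} $\xi$ on a time interval if, for some $c\in(0,1)$, whp $\Delta(U^t\psi,\xi_t)\le\e^{-c\ell}$ throughout the interval. The first lemma is a local version of the second-moment estimates used, for example, in \cite{GP}.

\begin{lemma}\label{lem:spread}
Uniformly in $\psi$, and for either sign,
\[
\max_{0\le t\le n}\Delta(U^{\pm t}\psi,\xi_{\pm t})\le\big(\Delta(\psi,\xi)+\varepsilon\big)\,\e^{2\lambda(\xi)n+o(\ell)} .
\]
\end{lemma}

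\begin{proof}
We treat the plus sign. Fix an integer $l\ge1$. Choose $\varrho_0>0$ so small that $\xi\in\Gamma_0$ and $|\zeta-\xi|\le\varrho_0$ imply $\zeta\in\Gamma_1$ and $|\zeta_i-\xi_i|\le2\|D\phi^i(\xi)\|\,|\zeta-\xi|$ for all $i\le l$.

Let $c$ be a smooth, concave, non-decreasing function on $[0,\infty)$ that equals the identity near $0$ and is constant on $[\varrho_0^2,\infty)$. The cost function $c_\xi(\zeta):=c(|\zeta-\xi|^2)$ is comparable to $\min\{1,|\zeta-\xi|^2\}$. By concavity, $c_{\xi_i}\circ\phi^i\le4\|D\phi^i(\xi)\|^2c_\xi$ everywhere. Hence (SC) and \eqref{eq:AW} give
\[
U^{-i}\,T(c_{\xi_i})\,U^i\le4\|D\phi^i(\xi)\|^2\,T(c_\xi)+C_l\varepsilon,\qquad i\le l .
\]
Iterating, the maximum in the lemma is at most
\[
C_l(n+1)\big(\Delta(\psi,\xi)+\varepsilon\big)\prod_{0\le i<n/l}4\|D\phi^l(\xi_{il})\|^2 .
\]
In $L^1(\mu_G)$, the logarithm of the product differs from $2\lambda n$ by at most $C_l$ plus $2n$ times the $L^1(\mu_G)$-norm of $l^{-1}\log(2\|D\phi^l\|)-\lambda$. This norm tends to $0$ as $l\to\infty$, by the subadditive ergodic theorem.
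\end{proof}

\begin{lemma}\label{lem:follow}
If $\psi$ follows $\xi$ on $[0,n]$, then
\[
\EE\int\big\|K_{q_{0:n}}\psi-f_{q_{0:n}}(\xi)\,U^n\psi\big\|^2\d\nu\to0 .
\]
If $\psi$ follows $\xi$ on $[-n,0]$, the same holds for $K_{q_{-n:0}}^*\psi-\overline{f_{q_{-n:0}}(\xi)}\,U^{-n}\psi$.
\end{lemma}

\begin{proof}
Replace the operators $\widehat f_{q_t}$ by the numbers $f_{q_t}(x_t)$, one at a time, in the order in which they act. By (P1), the $t$-th error has norm $\|(\widehat f_\cdot-f_\cdot(x_t))U^t\psi\|$ in $L^2(\nu;\mathcal H)$. By Chebyshev's inequality, the position in the state $U^t\psi$ lies within $\e^{-c\ell/4}$ of $x_t$, except with probability $O(\e^{-c\ell/2})$. The error is therefore at most $\omega(x_t,\e^{-c\ell/4})+C\e^{-c\ell/4}$. Sum over $t$, and use \eqref{eq:omega} and bounded convergence. The second statement is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:toeplitz}
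If $|\xi\rangle$ follows $\xi\sim\mu_G$ on $[0,n]$, then
\[
\frac1Z\int\big\|K_{q_{0:n}}^*T\big(1_G\,\pp_\cdot(q_n)\big)K_{q_{0:n}}-T\big(1_G\,\pp_\cdot(q_{0:n+1})\big)\big\|_1\,\d\nu\to0 .
\]
The same holds for $K_{q_{0:n}}^*T(1_G)K_{q_{0:n}}-T(1_G\,\pp_\cdot(q_{0:n}))$.
\end{lemma}

\begin{proof}
The second statement follows from the first by integrating over $q_n$. Let $W:\mathcal H\to L^2(\Gamma)$ be the isometry $(W\psi)(\xi)=N^{d/2}\langle\xi|\psi\rangle$, so that $T(a)=W^*aW$. Put $a_q:=1_G|f_q|$ and
\[
A:=a_{q_n}WK_{q_{0:n}},\qquad B:=f_{q_{0:n}}\,(a_{q_n}\circ\phi^n)\,W,\qquad V:=WU^nW^* .
\]
The operator to be estimated is
\[
A^*A-B^*B=A^*(A-VB)+(V^*A-B)^*B .
\]
We have $\|V\|\le1$, and the Hilbert--Schmidt norms satisfy $\int\|A\|_2^2\,\d\nu=\int\|B\|_2^2\,\d\nu=N^d|G|$. By the Cauchy--Schwarz inequality, it suffices to show that
\[
\frac1{N^d|G|}\int\tr(A^*VB)\,\d\nu=\EE\int f_{q_{0:n}}(\xi)\,a_{q_n}(\xi_n)\,\langle\xi|K_{q_{0:n}}^*T(a_{q_n})U^n|\xi\rangle\,\d\nu
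\]
tends to $1$.

By Lemma~\ref{lem:follow}, and since $\int T(a_q)^2\d\nu\le\id$, this equals $\EE\langle a_\cdot(\xi_n),a_\cdot(\zeta)\rangle_{L^2(\nu)}+o(1)$. Here $\zeta$ has conditional density $N^d|\langle\zeta|U^n|\xi\rangle|^2$. The points $\zeta$ and $\xi_n$ have densities bounded by $1/|G|$, and their distance tends to $0$ in probability. Approximate the map $\zeta\mapsto a_\cdot(\zeta)$ in $L^2(\Gamma;L^2(\nu))$ by continuous, compactly supported maps. This shows that $a_\cdot(\zeta)-a_\cdot(\xi_n)\to0$ in mean square. Since $\|a_\cdot(\xi_n)\|=1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:J}
Let $z\in\Gamma$, let $v_+$ be a unit vector, and $v_-=-\Omega v_+$. Let $g$, $e_u$ and $g_s$ be as in Sect.~\ref{sec:memory}, with $\varepsilon/2\le\varsigma\le\varepsilon^{1/2}$. There is an operator $J:L^2(\rr)\to\mathcal H$ with $\|J\|\le1+o(1)$ such that, uniformly for $|u|,|s|\le\varepsilon^{1/4}$:
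\begin{enumerate}
\item[\textup{(i)}] $J(ge_u)=|z+uv_+\rangle$, up to a phase and an error $O(\varepsilon^\infty)$;
\item[\textup{(ii)}] $\langle Jg_s,\Op(a)Jg_s\rangle=\EE_\zeta\,a(z+sv_-+\zeta)+O(\varepsilon^2\|a\|_{C^{k_0}})$.
\end{enumerate}
Here $\zeta$ is a centered Gaussian vector with independent components, of variance $\varsigma$ along $v_+$, $\varepsilon^2/4\varsigma$ along $v_-$, and $\varepsilon/2$ in the orthogonal directions.
\end{lemma}

\begin{proof}
In $\rr^{2d}$, define an isometry $J_0$ in three steps. Take the tensor product with the Gaussian ground state in $d-1$ variables. Apply the metaplectic operator of an orthogonal symplectic map that sends the first position and momentum axes to $v_-$ and $v_+$. Translate by $z$. Both assertions then hold exactly, because the law of $z+sv_-+\zeta$ is the Wigner function of $J_0g_s$.

On the torus, let $P$ be the anti-Wick quantization on $L^2(\rr)$ of the indicator function of the centered disc of radius $1/10$. Let $J$ be $J_0P$ followed by periodization. For coherent states centered in such a disc, periodization changes scalar products by $O(\e^{-cN})$. Hence $J^*J=P^2+O(\varepsilon^\infty)$. On the vectors $ge_u$ and $g_s$, omitting $P$ costs $O(\varepsilon^\infty)$. This gives (i).

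In (ii), periodization produces a sum over $l\in\mathbb Z^{2d}$, whose term $l=0$ is the stated one. Up to a phase, each other term is the integral of a translate of $a$ against the same Gaussian Wigner function and the factor $\e^{il\cdot\Omega\zeta/\varepsilon}$. This Gaussian has width at least $\varepsilon^{3/4}/2$ in every direction. Integrating by parts $k_0$ times bounds the term by $C(\varepsilon^{1/4}/|l|)^{k_0}\|a\|_{C^{k_0}}$. For $k_0\ge\max\{8,2d+1\}$, the sum of these terms is $O(\varepsilon^2\|a\|_{C^{k_0}})$.
\end{proof}

\end{document}
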